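\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf The Adjoint Action of the $q$-Virasoro Current;\\[2mm]
Fusion, an Exchange Relation and a Difference Quotient}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Awata, Kubo, Morita, Odake and
Shiraishi that the $q$-Virasoro current acts on the $(\ell+1,1)$ vertex
operator by two shifts. Once two linear factors are removed from the structure
function, the two orderings of the operators agree exactly. This relation is
multiplicative under fusion, so only the operator products for $\ell=1$ are
needed. The adjoint action is then a difference quotient.
\end{abstract}

\vspace{5mm}
{\bf 1. Introduction}\qquad
In conformal field theory (CFT) \cite{BPZ}, the action of the Virasoro algebra
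on a primary field $\phi$ comes from locality. The product
$(z-w)^2L(z)\phi(w)$ is regular and independent of the order of the two fields,
and
\begin{equation}
 [L_n,\phi(w)]=\partial_z\bigl(z^{n+1}(z-w)^2L(z)\phi(w)\bigr)\big|_{z=w}.
 \label{cft}
\end{equation}
In the Andrews--Baxter--Forrester lattice model, the corresponding symmetry is
the $q$-Virasoro algebra \cite{SKAO,LP}, and it is natural to ask how its
current $T(z)$ acts on deformed primary fields.

Awata, Kubo, Morita, Odake and Shiraishi \cite{AKMOS} answered this for their
vertex operators $V_{\ell+1,1}(w)$. Their Theorem 2.1 expresses the adjoint
action of $T(z)$ by two shift operators. They obtain it from a commutation
relation for general $\ell$, which rests on a delta function identity with
$\ell-1$ parameters. Delta function relations for other vertex operators were
found by Kadeishvili \cite{K} and by Awata and Yamada \cite{AY}.

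In this letter we prove the theorem of \cite{AKMOS}, for every $\ell$ and every
mode, on the pattern of \eqref{cft}. The observation which shortens the argument
is that {\it the structure function of \cite{AKMOS}, multiplied by one quadratic
polynomial, is a product of $\ell$ shifted copies of a single function.} The
vertex operator is a product of $\ell$ copies of $V_{2,1}$ with the same shifts.
The comparison of the two orderings then reduces to
\begin{equation}
 a\,(1-x/a)=-x\,(1-a/x). \label{trivial}
\end{equation}
The quadratic polynomial replaces $(z-w)^2$, and a difference quotient between
its two roots replaces $\partial_z$.

The general devices used here are known. For clearing poles to obtain a regular
product, see \cite[Appendix A]{BG}. For the multiplication of exchange functions
under fusion, see \cite{FR} and \cite[Section 5.2]{HJKOS}. The elementary
formulas \eqref{fusion} and \eqref{shift} below appear in \cite{AKMOS}, and
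operator products of the type \eqref{ope} are standard (cf.\ \cite{AY}). All
three are verified here, so the proof relies on no quoted result.

Section 2 contains the definitions and the exchange relation. The theorem is
deduced in Section 3, and the two proofs are compared in Section 4.

\vspace{8mm}
{\bf 2. Exchange relation}\\
{\sl 2.1. Definition}\quad
We keep the conventions of \cite{AKMOS}. Let $p=q/t$ and $t=q^\beta$, all powers
being defined by fixed choices of $\log q$, $\log t$ and $\sqrt\beta$. We assume
only what the definitions require: $q^m\ne1$ and $p^m\ne-1$ for all $m>0$. Fix
an integer $\ell\ge1$ and put $s=q^{1/2\ell}$.

The nonzero commutators among the bosons $h_m$ $(m\in\mathbb Z)$ and $Q_h$ are
\begin{equation}
 [h_m,h_{-m}]=\frac1m\,
 \frac{(q^{m/2}-q^{-m/2})(t^{m/2}-t^{-m/2})}{p^{m/2}+p^{-m/2}}\quad(m\ne0),
 \qquad [h_0,Q_h]=\frac12 . \label{bos}
\end{equation}
Normal ordering moves the $h_m$ with $m\ge0$ to the right. The current
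$T(z)=\Lambda^+(z)+\Lambda^-(z)$ and the vertex operator $V=V_{\ell+1,1}$ are
given by
\begin{align*}
 \Lambda^\pm(z)&=\no{\exp\Bigl(\pm\sum_{m\ne0}h_mp^{\pm m/2}z^{-m}\Bigr)}\,
   q^{\pm\sqrt\beta h_0}p^{\pm1/2},\\
 V(w)&=\no{\exp\Bigl(\sum_{m\ne0}\frac{h_mw^{-m}}{s^m-s^{-m}}\Bigr)}\,
   e^{-\ell\sqrt\beta Q_h}w^{-\ell\sqrt\beta h_0}.
\end{align*}
The structure function is $g(x)=\exp\sum_{m>0}g_mx^m/m$, where
\[
 (s^m-s^{-m})\,g_m=-\frac{t^m-t^{-m}}{p^{m/2}+p^{-m/2}}
 +p^{-m/2}s^{2m}-p^{m/2}s^{-2m}.
\]
The adjoint action is defined for $n\in\mathbb Z$ by
\begin{equation}
 \mathcal T^\ell_n\cdot V(w)=\oint\frac{dz}{2\pi iz}\,z^n
 \Bigl(g(\tfrac wz)\,T(z)V(w)
 -(-\tfrac zw)^{2-\ell}g(\tfrac zw)\,V(w)T(z)\Bigr), \label{adj}
\end{equation}
where the integral takes the constant term in $z$.

Operator identities are read in matrix elements between monomials of the Fock
spaces $\mathbb C[h_{-1},h_{-2},\dots]|\alpha\rangle$, where
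$h_m|\alpha\rangle=\alpha\delta_{m,0}|\alpha\rangle$ for $m\ge0$. A matrix
element of $\no{\Lambda^\pm(z)V(w)}$ is a power of $w$ times a Laurent
polynomial in $z$ and $w$. It can therefore be multiplied by any formal series
in $w/z$, or evaluated at any nonzero multiple $z$ of $w$.

\medskip
{\sl 2.2. Factorization}\quad
Set
\[
 \rho=p^{1/2}s^{-1}=t^{-1/2}s^{\ell-1},\qquad
 \xi_j=s^{\ell-1-2j}\quad(0\le j\le\ell-1).
\]
Unless indicated otherwise, $j$ runs over this range. Inversion permutes the
$\xi_j$, their logarithms add up to zero, and
\begin{equation}
 \sum_j\xi_j^{\pm m}=\frac{q^{m/2}-q^{-m/2}}{s^m-s^{-m}}. \label{geo}
\end{equation}
Adding exponents, we obtain
\begin{equation}
 V(w)=\no{\prod_jV_{2,1}(\xi_jw)}\,. \label{fusion}
\end{equation}
To factorize $g$ in the same way, we introduce a series which is independent of
$\ell$:
\[
 \gamma(x)=\exp\Bigl(-\sum_{m>0}\gamma_m\frac{x^m}m\Bigr),\qquad
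 \gamma_m=\frac{(t/p)^{m/2}+(p/t)^{m/2}}{p^{m/2}+p^{-m/2}} .
\]

{\bf Lemma 2.1.} {\it With $G(x)=\prod_j\gamma(\xi_jx)$, we have}
\[
 (1-\rho x)(1-\rho^{-1}x)\,g(x)=G(x).
\]

{\it Proof.} Compare the coefficients of $x^m/m$ in the logarithms. For $m=1$,
using $q=pt$,
\[
 (s-s^{-1})(g_1-\rho-\rho^{-1})
 =-\frac{t-t^{-1}+p-p^{-1}}{p^{1/2}+p^{-1/2}}
 =-(q^{1/2}-q^{-1/2})\,\gamma_1 .
\]
By \eqref{geo}, this is the required equality. For general $m$, raise every
parameter to the $m$-th power. \fin

{\sl 2.3. The regular product}\quad
With $G$ in place of $g$, the two orderings coincide.

\medskip
{\bf Proposition 2.1.} {\it We have
\[
 G(\tfrac wz)\,T(z)V(w)=(-\tfrac wz)^\ell\,G(\tfrac zw)\,V(w)T(z)=R(z,w),
\]
where}
\begin{equation}
 R(z,w)=\sum_\pm\ \prod_j\bigl(t^{\mp1/2}-\xi_j\tfrac wz\bigr)\,
 \no{\Lambda^\pm(z)V(w)}\,. \label{R}
\end{equation}

{\it Proof.} Write $x=w/z$. The rule $e^Ae^B=e^{[A,B]}e^Be^A$ for scalar
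$[A,B]$, together with \eqref{bos}, gives
\begin{equation}
\begin{split}
 \Lambda^\pm(z)V_{2,1}(w)&=t^{\mp1/2}c_\pm(x)\,\no{\Lambda^\pm(z)V_{2,1}(w)}\,,\\
 V_{2,1}(w)\Lambda^\pm(z)&=c_\mp(1/x)\,\no{\Lambda^\pm(z)V_{2,1}(w)}\,.
\end{split}\label{ope}
\end{equation}
Here $t^{\mp1/2}$ comes from the zero modes, and
\[
 c_\pm(x)=\exp\Bigl(\mp\sum_{m>0}
 \frac{p^{\pm m/2}(t^{m/2}-t^{-m/2})}{p^{m/2}+p^{-m/2}}\,\frac{x^m}m\Bigr).
\]
We have $\gamma(x)c_\pm(x)=1-t^{\pm1/2}x$, because
\[
 \gamma_m\pm\frac{p^{\pm m/2}(t^{m/2}-t^{-m/2})}{p^{m/2}+p^{-m/2}}=t^{\pm m/2}.
\]
Since $[A,B]$ is bilinear, the scalar factors in \eqref{ope} multiply over the
product \eqref{fusion}. Also
$(-x)^\ell G(1/x)=\prod_j(-\xi_jx)\,\gamma\bigl(1/(\xi_jx)\bigr)$. The
coefficients of $\no{\Lambda^\pm(z)V(w)}$ in the two orderings are therefore
\[
 \prod_jt^{\mp1/2}\bigl(1-t^{\pm1/2}\xi_jx\bigr)
 \qquad\text{and}\qquad
 \prod_j(-\xi_jx)\Bigl(1-\frac{t^{\mp1/2}}{\xi_jx}\Bigr).
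\]
In both, the $j$-th factor is $t^{\mp1/2}-\xi_jx$. \fin

\vspace{5mm}
{\bf 3. Adjoint action}\qquad
The counterpart of \eqref{cft} now follows by expanding the reciprocal of the
quadratic polynomial.

\medskip
{\bf Proposition 3.1.} {\it If $\rho^2\ne1$, then}
\begin{equation}
 \mathcal T^\ell_n\cdot V(w)=w^n\,
 \frac{\rho^{n+1}R(\rho w,w)-\rho^{-n-1}R(\rho^{-1}w,w)}{\rho-\rho^{-1}} .
 \label{dq}
\end{equation}

{\it Proof.} Let $u_k=(\rho^{k+1}-\rho^{-k-1})/(\rho-\rho^{-1})$. Lemma 2.1 says
that $g(x)=G(x)\sum_{k\ge0}u_kx^k$. By Proposition 2.1, the integrand of
\eqref{adj} is, with $x=w/z$,
\[
 z^nR(z,w)\Bigl(\sum_{k\ge0}u_kx^k-\sum_{k\ge0}u_kx^{-k-2}\Bigr)
 =z^nR(z,w)\sum_{k\in\mathbb Z}u_kx^k ,
\]
since $u_{-1}=0$ and $u_{-k-2}=-u_k$. Taking the constant term replaces each
power $z^k$ in $z^nR(z,w)$ by $u_kw^k$. So does the right side of \eqref{dq}.
\fin

Evaluating \eqref{dq} gives the result of \cite{AKMOS}. We write
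$\Theta_\xi f(w)=f(\xi w)$.

\medskip
{\bf Theorem 3.1} (\cite[Theorem 2.1]{AKMOS}){\bf .}
{\it For all $\ell\ge1$ and $n\in\mathbb Z$, the adjoint action on
$V_{\ell+1,1}(w)$ is
\begin{equation}
 \mathcal T^\ell_n=C\,w^n\Bigl(A_n\,\Theta_{q^{-1/\ell}}
 -(-1)^\ell A_n^{-1}\,\Theta_{q^{1/\ell}}\Bigr), \label{main}
\end{equation}
where, an empty product being $1$,}
\[
 C=\prod_{j=0}^{\ell-2}
 \bigl(t^{-\frac12}q^{\frac j{2\ell}}-t^{\frac12}q^{-\frac j{2\ell}}\bigr),
 \qquad
 A_n=p^{\frac{n+1}2}\,t^{-\frac12}\,q^{-\frac{(\ell-1)(\ell-2)+2n}{4\ell}} .
\]

{\it Proof.} Suppose first that $\rho^2\ne1$. At $z=\rho^{\pm1}w$ the numbers
$\xi_jw/z$ are, up to order, $t^{\pm1/2}s^{\mp2j}$. The one with $j=0$ makes the
coefficient of the $\Lambda^\mp$ term of \eqref{R} vanish. The coefficient of
the $\Lambda^\pm$ term is
\[
 \prod_j\bigl(\pm s^{\mp j}\bigr)\bigl(t^{-1/2}s^j-t^{1/2}s^{-j}\bigr)
 =(\pm1)^\ell s^{\mp\ell(\ell-1)/2}\,C\,(\rho-\rho^{-1}),
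\]
where $\rho-\rho^{-1}$ comes from $j=\ell-1$. The operator in this term is
\begin{equation}
 \no{\Lambda^\pm(\rho^{\pm1}w)V(w)}\;=p^{\pm1/2}\,V(s^{\mp2}w). \label{shift}
\end{equation}
Indeed, the coefficient of $h_mw^{-m}$ in the exponent on the left is
\[
 \pm s^{\pm m}+\frac1{s^m-s^{-m}}=\frac{s^{\pm2m}}{s^m-s^{-m}},
\]
and $q^{\pm\sqrt\beta h_0}=(s^{\mp2})^{-\ell\sqrt\beta h_0}$. Substitution in
\eqref{dq} gives \eqref{main}, because $s^2=q^{1/\ell}$ and
\[
 p^{1/2}\rho^{n+1}s^{-\ell(\ell-1)/2}
 =p^{1/2}\,(p^{1/2}s^{-1})^n\,(t^{-1/2}s^{\ell-1})\,s^{-\ell(\ell-1)/2}=A_n .
\]

If $\rho^2=1$, add a small $\varepsilon>0$ to $\log t$. Then $|\rho|\ne1$ and
$|p|\ne1$, so the case just proved applies. Every matrix element of \eqref{adj},
and of the right side of \eqref{main} applied to $V(w)$, is a finite sum of
terms continuous in $\varepsilon$. Letting $\varepsilon\to0$ completes the
proof. \fin

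Multiplying \eqref{main} by $z^{-n}$ and summing over $n$ recovers the
commutation relation \cite[Proposition 2.1]{AKMOS}. The statement for
$V_{1,\ell+1}$ follows from the substitution $q\leftrightarrow t$,
$\sqrt\beta\mapsto1/\sqrt\beta$, $h_m\mapsto-h_m$, $Q_h\mapsto-Q_h$, which
defines that operator and preserves \eqref{bos} and $T(z)$.

\vspace{8mm}
{\bf 4. Discussion}\qquad
The derivation in \cite{AKMOS} is given in outline. To carry it out, one
computes both orderings of $\Lambda^+$ and $V_{\ell+1,1}$ for general $\ell$ and
multiplies them by the structure function. One reduces each to a rational
function with $\ell-1$ zeros, and checks that the product of these zeros
accounts for the zero mode factor and for $(-z/w)^{2-\ell}$. One then applies
the multi-parameter delta function identity, and transports the result to
$\Lambda^-$ by an involution.

The present proof shares with that one the normal ordering rule and the shift
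formula \eqref{shift}, and the series $\sum_{k\in\mathbb Z}u_kx^k$ is of course a
combination of two delta functions. The saving comes from fusing before taking
the commutator. Operator products are computed only for $\ell=1$, where the
agreement of the two orderings is \eqref{trivial}. No rational function with
$\ell-1$ zeros has to be identified or matched, and the multi-parameter identity
and the involution are not needed. The shape of \eqref{adj} is also explained:
in $(-w/z)^{\ell-2}$, each copy of $V_{2,1}$ contributes one power and the
quadratic polynomial removes two.

The proof of Proposition 2.1 applies to $W=\no{\prod_jV_{2,1}(w_j)}$ at
arbitrary points $w_j$, and gives
\[
 \prod_j\gamma(w_j/z)\cdot T(z)\,W=\prod_j(-w_j/z)\,\gamma(z/w_j)\cdot W\,T(z).
\]
Thus the exchange relation does not depend on the spacing $q^{1/\ell}$ chosen in
\cite{AKMOS}. That spacing is what turns $\no{\Lambda^\pm W}$ into a shift of
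$W$ in \eqref{shift}. The question raised in \cite{AKMOS} of an adjoint action on
$V_{\ell+1,k+1}$ with $\ell,k\ge1$ lies outside their theorem and is not treated
here.

\begin{thebibliography}{99}

\bibitem{BPZ}
A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov,
{\sl Nucl. Phys.} {\bf B241} (1984) 333.

\bibitem{SKAO}
J.~Shiraishi, H.~Kubo, H.~Awata and S.~Odake,
{\it A Quantum Deformation of the Virasoro Algebra and the Macdonald Symmetric
Functions}, q-alg/9507034.

\bibitem{LP}
S.~Lukyanov and Y.~Pugai,
{\it Multi-point Local Height Probabilities in the Integrable RSOS Model},
hep-th/9602074.

\bibitem{AKMOS}
H.~Awata, H.~Kubo, Y.~Morita, S.~Odake and J.~Shiraishi,
{\it Vertex Operators of the $q$-Virasoro Algebra; Defining Relations, Adjoint
Actions and Four Point Functions}, q-alg/9604023.

\bibitem{K}
A.~A.~Kadeishvili,
{\it Vertex Operators for Deformed Virasoro Algebra}, hep-th/9604153.

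\bibitem{AY}
H.~Awata and Y.~Yamada,
{\it Five-dimensional AGT Relation and the Deformed $\beta$-ensemble},
arXiv:1004.5122.

\bibitem{BG}
M.~Bershtein and R.~Gonin,
{\it Twisted Representations of Algebra of $q$-Difference Operators, Twisted
$q$-$W$ Algebras and Conformal Blocks}, arXiv:1906.00600.

\bibitem{FR}
E.~Frenkel and N.~Reshetikhin,
{\it Towards Deformed Chiral Algebras}, q-alg/9706023.

\bibitem{HJKOS}
Y.~Hara, M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi,
{\it Free Field Approach to the Dilute $A_L$ Models}, math/9902150.

\end{thebibliography}
\end{document}
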